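\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\om}{\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RAT}{\mathbf{RAT}_\omega}
\newcommand{\BCL}{\mathbf{r}\text{-}\mathbf{BCL}(1)_\omega}

\begin{document}

\title[Wadge Degrees of Infinitary Rational Relations]{Wadge Degrees of Infinitary Rational Relations:\\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finkel proved that $2$-tape B\"uchi automata, real time B\"uchi $1$-counter automata and B\"uchi Turing machines accept sets of the same Wadge degrees. We give a short elementary proof. An input is coded by the history of a deterministic machine listing the edges of a tree, and an automaton only has to find an error in the history or an infinite path in the tree. The same coding serves both kinds of automata. A single extension lemma for continuous maps takes the place of Wadge games, determinacy and the arithmetic of Wadge degrees.
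\end{abstract}

\maketitle

\section{Introduction}

A B\"uchi automaton with two asynchronous reading heads accepts a set of pairs of infinite words, called an infinitary rational relation \cite{GN}. Simonnet \cite{Sim} and Lescow and Thomas \cite{LT} asked how complex such sets can be topologically. Finkel found non Borel examples in \cite{Fin03}. He then proved in \cite{Fin08} that the Wadge hierarchy of infinitary rational relations coincides with that of real time $1$-counter $\om$-languages, and with that of the class $\Sigma^1_1$ of effective analytic sets.

His proof is a chain of simulations, most of which lies in the earlier paper \cite{Fin06}. A nondeterministic Turing machine is simulated with two counters. With the help of a queue, padding and time estimates, these are simulated by eight counters in real time, then by one counter in real time, and finally by two tapes. To see that degrees are preserved one uses the structure of the Borel Wadge hierarchy, which rests on determinacy. Self dual sets are treated separately, and the case of finite degrees is quoted from the literature. The later work on games \cite{Fin16} and on Petri nets \cite{Fin17,FS} builds on simulations of the same kind.

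In the proof below no nondeterministic machine is simulated. If $L$ is in $\Sigma^1_1$, then $x\in L$ means that a tree computable from $x$ has an infinite branch. We code $x$ by the full history of a \emph{deterministic} machine which lists the edges of this tree. The computation is then already written on the tape, and no question of running time arises. To find an error in a history, or to pass from one edge to the next, it is enough to compare two integers written in unary. This can be done with one counter, and also with two heads. The topological part of the proof uses little more than compactness. Apart from elementary properties of automata, we rely on two textbook results, Facts \ref{minsky} and \ref{kleene}. No result of \cite{Fin06} or \cite{Fin08} is used, and the Wadge hierarchy theorems of both papers are obtained together.

Several ingredients come from earlier work. Coding the input and accepting every word which is not a code is Finkel's device \cite{Fin06,Fin08}, and so is the separate treatment of finite degrees. Following a branch of a tree alternately on two tapes is the idea of \cite{Fin03}. The recognition of invalid histories by weak automata goes back to Hartmanis \cite{Har}; see also \cite{BB}. The iterated boundaries of Section 3 are a form of Hausdorff's residues \cite[22.E]{Kec}, and are Hertling's levels of discontinuity \cite{Her,dB} for a characteristic function. Similar derivatives are used to build reductions in \cite{DDW}, and our gluing argument adapts the usual retraction onto a closed set \cite[2.8]{Kec}. Our contribution is the choice of the coding, and the reduction of all the topology to Lemma \ref{ext}.

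Sections 2 and 3 fix the definitions concerning automata and topology. Section 4 contains the proof, and Section 5 some remarks.

\section{$2$-tape automata and counter automata}

Alphabets are finite and nonempty. The empty word is $\lambda$. The $n$th letter of a word $x$ is $x(n)$, and its prefix of length $n$ is $x[n]$. The complement of $L\subseteq\Sigma^\om$ is $L^-$. We identify $\Sigma^\om\times\Gamma^\om$ with $(\Sigma\times\Gamma)^\om$.

\begin{definition}
A \emph{$2$-tape B\"uchi automaton} is a finite automaton whose transitions are labelled by pairs of finite words. It accepts $(y,z)\in\Sigma^\om\times\Gamma^\om$ if some infinite path from the initial state has label $(y,z)$ and visits accepting states infinitely often. The relations so accepted form the class $\RAT$.
\end{definition}

\begin{definition}
A \emph{$k$-counter machine} over $\Sigma$ has finitely many states, one of them initial, and a finite set $\Delta$ of transitions. A transition $t$ has a source, a target and a label in $\Sigma\cup\{\lambda\}$. For each counter $j$ it also has a test (zero or nonzero) and an increment $d_j(t)\in\{-1,0,1\}$, which is not $-1$ if the test is zero. A \emph{computation} is an infinite sequence of successively applicable transitions, starting from the initial state with all counters zero. It \emph{reads} the concatenation of its labels. The machine is \emph{deterministic} if distinct transitions applicable in the same configuration are always labelled by distinct letters of $\Sigma$.

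A \emph{real time B\"uchi $1$-counter automaton} is a $1$-counter machine without label $\lambda$, together with a set of accepting states. It accepts the words read by computations which visit this set infinitely often. The languages so accepted form the class $\BCL$.
\end{definition}

Both classes are closed under finite union, and they contain the regular $\om$-languages (over product alphabets, in the case of $\RAT$). Regular $\om$-languages are closed under complement.

\begin{fact}[Minsky \cite{Min}]\label{minsky}
Every recursive function on integers is computed by a deterministic counter machine using only $\lambda$-transitions, the arguments and the result being held in counters.
\end{fact}

\section{Topology}

\subsection{Borel sets and analytic sets}

The space $\Sigma^\om$ is compact for the topology generated by the \emph{cylinders} $[u]=u\Sigma^\om$, $u\in\Sigma^\star$. Each cylinder is clopen and homeomorphic to $\Sigma^\om$. For the Borel classes $\mathbf{\Sigma}^0_\alpha$ and $\mathbf{\Pi}^0_\alpha$ see \cite{Kec}.

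The class $\Sigma^1_1$ consists of the projections of arithmetical sets. These are also the $\om$-languages accepted by nondeterministic B\"uchi Turing machines \cite{Sta}. We need their normal form.

\begin{fact}[Kleene, see {\cite[4A]{Mos}}]\label{kleene}
If $L\subseteq\Sigma^\om$ is in $\Sigma^1_1$, there is a recursive set $Q\subseteq\Sigma^\star\times\N^\star$ such that $x\in L$ if and only if the tree
\[
T_x=\{s\in\N^\star \mid (x[i],s[i])\in Q \text{ for all } i\le |s|\}
\]
has an infinite branch.
\end{fact}

\subsection{Wadge hierarchy}

\begin{definition}[Wadge \cite{Wad}]
A \emph{reduction} of $A\subseteq\Sigma^\om$ to $B\subseteq\Gamma^\om$ is a continuous map $f:\Sigma^\om\to\Gamma^\om$ with $A=f^{-1}(B)$. We write $A\equiv_W B$ if each set reduces to the other. The classes of $\equiv_W$ are the \emph{Wadge degrees}. The \emph{Wadge hierarchy} of a class of sets consists of the degrees of its Borel members, ordered by reducibility.
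\end{definition}

The \emph{iterated boundaries} of $A\subseteq\Sigma^\om$ are the decreasing closed sets
\[
\partial^0A=\Sigma^\om,\qquad
\partial^{n+1}A=\overline{\partial^nA\cap A}\ \cap\ \overline{\partial^nA\cap A^-},\qquad
\partial^\om A=\bigcap_{n<\om}\partial^nA .
\]
For a cylinder $U$ and $n<\om$, the definition gives at once:
\begin{enumerate}
\item[(B1)] the $n$th boundary of $A\cap U$, computed in the space $U$, is $U\cap\partial^nA$;
\item[(B2)] if $U$ misses $\partial^{n+1}A$, then membership in $A$ is locally constant on $U\cap\partial^nA$;
\item[(B3)] if $U$ meets $\partial^{n+1}A$, then $U\cap\partial^nA$ meets both $A$ and $A^-$.
\end{enumerate}

\section{Wadge hierarchy of infinitary rational relations}

We prove Finkel's theorem in the following form, where the sets need not be Borel.

\begin{theorem}\label{main}
The classes $\RAT$, $\BCL$ and $\Sigma^1_1$ contain sets of exactly the same Wadge degrees. In particular their Wadge hierarchies are equal.
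\end{theorem}

Fix $L\subseteq\Sigma^\om$ in $\Sigma^1_1$, with trees $T_x$ as in Fact \ref{kleene}. We begin with the coding.

List $\N^\star$ as $s_0,s_1,\dots$ by increasing value of length plus sum of entries, breaking ties lexicographically. Every sequence comes after its proper prefixes. Hence $|s_n|\le n$, and for $n\geq1$ the parent of $s_n$ is $s_{p(n)}$ with $p(n)<n$. Let $G_x$ be the directed graph on $\N$ whose edges are the pairs $(p(n),n)$ with $n\geq 1$ and $s_n\in T_x$. Since $T_x$ is closed under prefixes,
\begin{equation}\label{path}
x\in L \iff G_x \text{ has an infinite path } n_0\to n_1\to n_2\to\cdots .
\end{equation}

By Fact \ref{minsky} there is a deterministic machine $\mathcal M$, with $k\ge2$ counters, which works in stages $n=1,2,\dots$ as follows.
\begin{quote}
Read the letter $x(n)$ and store a code of $x[n]$. Decide from it whether $s_n\in T_x$. If so, put $p(n)$ and $n$ in the first two counters and pass once through a special state, which is used for nothing else.
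\end{quote}
Every stage terminates. So each $x\in\Sigma^\om$ is read by one computation, and by determinism $\mathcal M$ has no other computations.

Let $\Gamma=\Delta\cup\{a_1,\dots,a_k\}$, where $\Delta$ is the set of transitions of $\mathcal M$ and the $a_j$ are new letters. Record a step which applies $t$ to the counter values $c_1,\dots,c_k$ by the \emph{block}
\[
t\,a_1^{c_1}a_2^{c_2}\cdots a_k^{c_k}.
\]
Let $h(x)\in\Gamma^\om$ be the concatenation of the blocks of the computation reading $x$. The map $h$ is injective, since the labels of the transitions spell $x$. It is continuous, since the first $n$ blocks depend only on $x[n]$.

\begin{lemma}\label{accept}
There are $L_1\in\BCL$ and $R_1\in\RAT$ such that, for all $x\in\Sigma^\om$,
\[
x\in L\iff h(x)\in L_1\iff (h(x),h(x))\in R_1 .
\]
\end{lemma}

\begin{proof}
Write $a=a_1$ and $b=a_2$. Let $E$ be the set of transitions leaving the special state. Let $V$ be the regular set of words of $\Gamma^\star E$ which begin with neither $a$ nor $b$. Define $L_1$ as the set of words
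\[
v_0\,a^{n_0}b^{n_1}\;v_1\,a^{n_1}b^{n_2}\;v_2\,a^{n_2}b^{n_3}\cdots
\]
and $R_1$ as the set of pairs
\[
\bigl(v_0\,a^{n_0}b^{n_1}\;v_2\,a^{n_2}b^{n_3}\cdots,\quad
v_1\,a^{n_1}b^{n_2}\;v_3\,a^{n_3}b^{n_4}\cdots\bigr),
\]
where in both cases $v_i\in V$ and $n_i\in\N$ for all $i$.

By construction, $(m,n)$ is an edge of $G_x$ exactly when $h(x)$ has a factor $e\,a^mb^n$, with $e\in E$, followed by a letter other than $a$ and $b$. So if $h(x)\in L_1$ or $(h(x),h(x))\in R_1$, the integers $n_i$ form an infinite path of $G_x$. Conversely, the edges $(p(n),n)$ appear in $h(x)$ by increasing $n$, so the edges of an infinite path appear in the order of the path. Cutting $h(x)$ at all of them shows that $h(x)\in L_1$. Cutting one copy of $h(x)$ at the even-numbered edges of the path, and another at the odd-numbered ones, shows that $(h(x),h(x))\in R_1$. The equivalences now follow from \eqref{path}.

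We have $L_1=Va^\star\{b^nva^n\mid n\in\N,\ v\in V\}^\om$. A real time automaton guesses such a factorization and checks the regular conditions in its finite control. In each factor $b^nva^n$ it counts up on $b^n$ and down on $a^n$. On the first letter of each such factor it tests that the counter is zero and enters an accepting state. Thus $L_1\in\BCL$. Finally, $R_1$ is given by the rational expression
\[
(Va^\star\times V)\,\bigl[\,(b,a)^\star\,(V\times\{\lambda\})\,(a,b)^\star\,(\{\lambda\}\times V)\,\bigr]^\om ,
\]
which describes a $2$-tape automaton visiting an accepting state after each pass through the bracket.
\end{proof}

\begin{lemma}\label{error}
Let $H=h(\Sigma^\om)$. Then $L_2=H^-$ is in $\BCL$, and $R_2=\{(y,y)\mid y\in H\}^-$ is in $\RAT$.
\end{lemma}

\begin{proof}
Let $W$ be the set of words of $(\Delta a_1^\star\cdots a_k^\star)^\om$ such that:
\begin{itemize}
\item the first block has all exponents zero and its transition leaves the initial state;
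\item the target of each transition is the source of the next;
\item the exponents of each block pass the tests of its transition.
\end{itemize}
The set $W$ is regular and contains $H$. A word of $W$ lies outside $H$ exactly when it has an \emph{error}, that is, two consecutive blocks $t\,a_1^{c_1}\cdots a_k^{c_k}$ and $t'a_1^{c'_1}\cdots a_k^{c'_k}$ with $c'_j\ne c_j+d_j(t)$ for some $j$.

On $y\in W$, a real time $1$-counter automaton finds an error as follows. It guesses $j$ and a block. While reading this block it loads $c_j+d_j(t)$ by counting the letters $a_j$; it counts $t$ too if $d_j(t)=1$, and skips the first $a_j$ if $d_j(t)=-1$. It then counts down on the letters $a_j$ of the next block. It moves to an accepting sink if it meets one of these letters with counter zero, or reaches the letter following that block with counter nonzero. Whatever this automaton does outside $W$, the union of its language with $W^-$ is $L_2$.

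On $(y,y)$ with $y\in W$, a $2$-tape automaton moves both heads together to a guessed block, and remembers $t$ and a guessed $j$. It advances the second head to the next block. It compares $c_j+d_j(t)$ with $c'_j$ by reading the letters $a_j$ of the two blocks in pairs, keeping the offset $d_j(t)$ in its finite control. If the numbers differ, it accepts the rest of both tapes. The union of its relation with the regular set $\{(y,z)\mid y\neq z \text{ or } y\notin W\}$ is $R_2$.
\end{proof}

It remains to compare $L_1\cup L_2$ and $R_1\cup R_2$ with $L$. The next three lemmas hold for arbitrary sets and alphabets.

\begin{lemma}\label{ext}
Let $A\subseteq\Sigma^\om$, $B\subseteq\Gamma^\om$ and $n\le\om$, with $\partial^nA\neq\emptyset$. Every continuous map $f:\partial^nA\to\partial^nB$ such that $x\in A\Leftrightarrow f(x)\in B$ extends to a reduction of $A$ to $B$.
\end{lemma}

\begin{proof}
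We use induction on $n$, the case $n=0$ being trivial. Put $C=\partial^nA$. Its complement is the disjoint union of the maximal cylinders $[u]$ which miss $C$. For each of them $u\neq\lambda$, and we can choose $c_u\in C$ beginning with the first $|u|-1$ letters of $u$. Let $U_u$ be the cylinder given by the first $|u|$ letters of $f(c_u)$.

There is an integer $m<n$ such that $[u]$ meets $\partial^mA$ and misses $\partial^{m+1}A$; for $n=\om$ this follows from compactness. Since $f(c_u)\in U_u\cap\partial^{m+1}B$, by (B3) the set $U_u\cap\partial^mB$ contains a point of $B$ and a point of $B^-$. Send each point of $[u]\cap\partial^mA$ to the former if it is in $A$, and to the latter otherwise. This map is continuous by (B2). By (B1) and the induction hypothesis, it extends to a reduction $f_u:[u]\to U_u$ of $A\cap[u]$ to $B\cap U_u$.

Extend $f$ by all the maps $f_u$. Only continuity at a point $c\in C$, along a sequence $x_i\to c$ outside $C$, needs checking. Let $[u_i]$ be the maximal cylinder containing $x_i$. The longest common prefix of $x_i$ and $c$ is a proper prefix of $u_i$, hence a prefix of $c_{u_i}$. So $|u_i|\to\infty$ and $c_{u_i}\to c$, whence $f(c_{u_i})\to f(c)$. As $f_{u_i}(x_i)$ and $f(c_{u_i})$ share their first $|u_i|$ letters, $f_{u_i}(x_i)\to f(c)$.
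\end{proof}

\begin{lemma}\label{infinite}
Let $A\subseteq\Sigma^\om$ with $\partial^\om A\ne\emptyset$. Suppose that $g$ is an injective reduction of $A$ to $B\subseteq\Gamma^\om$, and that $B$ contains every point outside the range of $g$. Then $A\equiv_W B$.
\end{lemma}

\begin{proof}
By compactness, $g$ identifies $\Sigma^\om$ with a closed subspace $X$ of $\Gamma^\om$, and $A$ with $B\cap X$. Since $B$ contains the open set $X^-$, we have $\partial^1B\subseteq X=\partial^0A\subseteq\partial^0B$. Both sequences of boundaries are generated by the monotone operation $F\mapsto\overline{F\cap B}\cap\overline{F\cap B^-}$. Therefore $\partial^{n+1}B\subseteq\partial^nA\subseteq\partial^nB$ for all $n<\om$, and $\partial^\om B=\partial^\om A$. By Lemma \ref{ext}, the identity map of this set extends to a reduction of $B$ to $A$.
\end{proof}

The remaining case is that of the finite degrees. It is well known \cite{Wag,Sel}, but it also follows from Lemma \ref{ext}.

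\begin{lemma}\label{finite}
If $\partial^\om A=\emptyset$, then $A$ is Wadge equivalent to a regular $\om$-language.
\end{lemma}

\begin{proof}
By compactness there is a greatest $n<\om$ with $\partial^nA\neq\emptyset$. The \emph{type} of $A$ records $n$, and whether $\partial^nA$ meets only $A$, only $A^-$, or both. If $B$ has the same type, we can send all of $\partial^nA\cap A$ to one point of $\partial^nB\cap B$, and all of $\partial^nA\cap A^-$ to one point of $\partial^nB\cap B^-$. This map is continuous by (B2), so $A$ reduces to $B$ by Lemma \ref{ext}. By symmetry $A\equiv_W B$.

It thus suffices to find a regular set of each type. Let $|x|_1\le\om$ be the number of letters $1$ in $x$, and let
\[
D_n=\{x\in\{0,1\}^\om\mid \min(n,|x|_1)\text{ is even}\}.
\]
Membership in $D_n$ is constant on the open set $|x|_1\ge n$. A word with $i<n$ ones is isolated among the words with at most $i$ ones, and is a limit of words with $i+1$ ones, which lie on the other side of $D_n$. By induction, $\partial^mD_n=\{x\mid |x|_1\le n-m\}$ for $1\le m\le n$. So for every $n\geq0$ the set $\partial^nD_n$ is nonempty and contained in $D_n$. Hence $D_n$, $D_n^-$ and, by (B1), $0D_n\cup1D_n^-$ have the three types belonging to $n$.
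\end{proof}

\begin{proof}[End of proof of Theorem \ref{main}]
The classes $\RAT$ and $\BCL$ are contained in $\Sigma^1_1$, because acceptance asserts the existence of a sequence of transitions satisfying an arithmetical condition.

Conversely, let $L$ be in $\Sigma^1_1$. If $\partial^\om L=\emptyset$, Lemma \ref{finite} gives a regular set $D\equiv_W L$. Then $D\in\BCL$, and $D\times\{0,1\}^\om$ is a member of $\RAT$ of the same degree.

Otherwise, consider $L_1\cup L_2\in\BCL$ and $R_1\cup R_2\in\RAT$. By Lemmas \ref{accept} and \ref{error}, the maps $x\mapsto h(x)$ and $x\mapsto(h(x),h(x))$ are injective reductions of $L$ to these two sets, and each set contains all points outside the range of its reduction. By Lemma \ref{infinite}, both sets are Wadge equivalent to $L$.
\end{proof}

Wadge equivalent sets lie in the same Borel classes. The Borel ranks of the Borel sets in $\Sigma^1_1$ have as supremum the ordinal $\gamma^1_2$ of Kechris, Marker and Sami \cite{KMS}, and $\Sigma^1_1$ contains complete sets for the Borel classes of every nonzero recursive rank \cite{Mos}. So we recover the consequences drawn in \cite{Fin08}.

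\begin{corollary}
The classes $\RAT$ and $\Sigma^1_1$ have the same Borel hierarchy. The Borel ranks occurring in $\RAT$ have supremum $\gamma^1_2$, and $\RAT$ contains $\mathbf{\Sigma}^0_\alpha$-complete and $\mathbf{\Pi}^0_\alpha$-complete sets whenever $0<\alpha<\om_1^{\mathrm{CK}}$.
\end{corollary}

\section{Concluding remarks}

The proof never asks whether $L$ is Borel or self dual. In \cite{Fin08} the extension to non Borel sets is stated under analytic determinacy, which is not needed here. For counter automata, equivalences of this kind beyond the Borel sets already appear in \cite{Fin17}, where they are a separate case.

The automata for $L_1\cup L_2$ and $R_1\cup R_2$ can be computed from a program deciding $Q$. The only noneffective step in choosing an automaton is to determine whether $\partial^\om L$ is empty and, if it is, the type of $L$.

\end{document}
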